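\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\renewcommand\thesection{\Roman{section}.}
\renewcommand\thesubsection{\Alph{subsection}.}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent\hspace{2em}{\itshape Proof: }}{\hspace*{\fill}$\square$\par\medskip}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\E}{{\rm E}}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\tg}{\mathsf{t}}

\begin{document}

\title{\bf Fluid Antenna Systems Under Exact Spatial Correlation:\\ Outage to Within a Constant SNR Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fluid antenna system (FAS) selects the strongest of $N$ ports on a line of $W$ wavelengths. Its original analysis, which correlates each port with one reference port, predicts that the outage probability vanishes as $N\to\infty$ for every $W$. This paper determines the outage probability when every pair of ports obeys the Jakes correlation. We prove that the FAS is equivalent to selection combining over independent Rayleigh branches with explicit mean powers, up to a signal-to-noise ratio (SNR) gap bounded by an absolute constant. The same constant serves for every $N$, including the continuous antenna, every $W$ and every threshold. The outage exponent follows with a relative error that vanishes at high SNR, uniformly in $N$ and $W$. We deduce that a densely sampled FAS beats $L$-antenna maximum ratio combining (MRC) at a small normalized threshold $x$ once its size is of order $x^{1/(4L-2)}$ wavelengths, and no sooner. We also show that when a continuous antenna of fixed size has $n$ effective branches, $n$ well-placed ports bring the SNR penalty within a constant, whereas evenly spaced ports must number of order $n^{3/2}$.

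\begin{center}
{\bf Index Terms}
\end{center}
Fluid antennas, Jakes model, Outage, Selection combining, Small-ball probability, Toeplitz determinants.
\end{abstract}

\section{Introduction}
Spatial diversity has long been obtained by installing several antennas about half a wavelength apart, so that their fades are nearly independent. A handset has room for few such antennas. The fluid antenna system (FAS) of Wong, Shojaeifard, Tong and Zhang \cite{Wong} takes another route: a single antenna is switched among $N$ ports, which may be packed arbitrarily closely on a line of $W$ wavelengths. The central result of \cite[Theorem 8]{Wong} is that the outage probability tends to zero as $N\to\infty$, however small $W$ is. A sufficient size for beating maximum ratio combining (MRC) is given in \cite[Theorem 9]{Wong}.

Those results rest on a model in which the ports are conditionally independent given the first one, so that each added port brings fresh randomness. Khammassi, Kammoun and Alouini \cite{Khammassi} observed that the gain saturates once the Jakes correlation is imposed on all pairs of ports. The outage probability is then an $N$-fold integral involving a nearly singular matrix, and much effort has gone into approximating it. New {\em et al.}~\cite{New} obtained the high-SNR behaviour $x^N/\det\mathbf R$ for fixed $N$ and $W$, where $x$ is the normalized threshold and $\mathbf R$ the correlation matrix. A block-correlation model was introduced in \cite{Block}. For the continuous antenna, level-crossing and excursion formulas are available \cite{Psomas,WuZheng}, which are suited to large thresholds. Wu {\em et al.}~\cite{EDoF} proposed to approximate the FAS by selection combining over $2\lceil W\rceil+1$ independent branches of equal or unequal powers. Most recently, Shen \cite{Shen} combined Anderson's inequality, rank truncation and exponential tilting to certify Monte Carlo estimates for a given matrix. None of these works gives matching upper and lower bounds as explicit functions of $N$, $W$ and $x$.

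In probability theory, the outage of a continuous antenna is a small-ball probability of a band-limited Gaussian process. For a flat spectrum and a fixed interval, Aurzada {\em et al.}~\cite{AILZ} showed that its exponent is of order $y^2/\ln y$, where $y=\ln(1/x)$. Leading terms in the $L^2$ norm are accessible through eigenvalue asymptotics \cite{Widom,Karol}. These results keep the aperture fixed and do not involve the number of ports.

This paper gives one law for the whole range of parameters. Its contributions are as follows.
\begin{itemize}
\item We give explicit powers $\Omega_0\ge\Omega_1\ge\cdots$ and prove (Theorem \ref{th:main}) that, with an absolute constant $C$,
\[
\prod_{0\le k<N}\left(1-e^{-x/(C\Omega_k)}\right)\le p_N(x)\le\prod_{0\le k<N}\left(1-e^{-Cx/\Omega_k}\right)
\]
for all $2\le N\le\infty$, $W>0$ and $x>0$, where $p_N$ is the outage probability under the Jakes model. The result extends to any scattering whose spectral density is bounded below on the band.
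\item We determine $-\ln p_N(x)$ with relative error $O(1/y)$, uniformly in $N$ and $W$ (Theorem \ref{th:exp}). For a fixed continuous antenna, this sharpens the order estimate of \cite{AILZ} to an expansion with error $O(y/\ln y)$.
\item We find the order of the size needed to outperform MRC, the outage of the best $N$-port layout, and the SNR penalty of evenly spaced ports.
\end{itemize}

The powers $\Omega_k$ come from a known equilibrium problem on the circle, studied by Charlier and Claeys \cite{CC} and by Kryvonos and Saff \cite{KS}. Related elliptic integrals describe the eigenvalues of prolate operators \cite{Slepian,BK}. What we add on this side is a determinant estimate whose logarithmic error is proportional to the number of active modes, however large $N$ is. Its proof adapts the change-of-variables method of Johansson \cite{Johansson}.

Section II describes the channel and defines the equivalent branches. Section III states the results and draws their consequences, and Section IV concludes. The longer proofs are in the appendices.

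\section{System Model}
\subsection{Physical Model}
Positions are measured in wavelengths. The ports are at
\[
t_l=-\frac W2+\frac{lW}{N-1},\quad l=0,\dots,N-1,
\]
and the channel $g(t)$ is a continuous, stationary, circularly symmetric complex Gaussian process of unit variance. Let $\Gamma$ be the average SNR per port, $\gamma_{\rm th}$ the SNR threshold, and $x=\gamma_{\rm th}/\Gamma$. As in \cite{Wong}, the strongest port is always selected, so the outage probability is
\[
p_N(x)=\Prob\Big(\max_l|g(t_l)|^2\le x\Big).
\]
The case $N=\infty$ is the continuous antenna, for which the maximum is over $|t|\le W/2$.

\subsection{Spatial Correlation Model}
We assume that
\begin{equation}\label{eq:spec}
\E[g(t)g(t')^*]=\int_{-1}^1e^{2\pi\ii(t-t')\omega}\,d\nu(\omega),\qquad \nu\ge\delta U,
\end{equation}
where $\nu$ is a probability measure, $U$ is the uniform probability measure on $[-1,1]$, and $\delta>0$. The Jakes correlation $J_0(2\pi(t-t'))$ has $d\nu=d\omega/(\pi\sqrt{1-\omega^2})$ and $\delta=2/\pi$. Three-dimensional isotropic scattering has $\nu=U$. We write $\mathbf R$ for the correlation matrix of the ports and $\mathbf R_U$ for the same matrix when $\nu=U$, so that $\mathbf R\succeq\delta\mathbf R_U$.

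Constants denoted by $C\ge1$ or implied by $O(\cdot)$ may change from line to line. They depend at most on $\delta$, unless a subscript shows a further dependence. We write $u^+=\max\{u,0\}$ and $\ln^+u=(\ln u)^+$.

\subsection{Equivalent Branch Model}
For finite $N$, put
\[
\alpha=\frac{2\pi W}{N-1},\qquad a=\frac{N\alpha}{\pi}\in(2W,4W].
\]
We define an attenuation profile $\psi$ on $[0,N]$. It is zero for $k\le a$, and hence everywhere if $\alpha\ge\pi$. If $\alpha<\pi$, it is given on $[a,N]$ in terms of a parameter $\beta\in[\alpha,\pi]$ by
\begin{equation}\label{eq:psi}
k=\frac N\pi\int_0^\alpha\sqrt{\frac{\cos\theta-\cos\beta}{\cos\theta-\cos\alpha}}\,d\theta,\qquad
\psi(k)=N\int_\alpha^\beta\sqrt{\frac{\cos\theta-\cos\beta}{\cos\alpha-\cos\theta}}\,d\theta.
\end{equation}
Appendix B shows that $k$ increases from $a$ to $N$ with $\beta$. For $N=\infty$, we put $a=2W$ and replace (\ref{eq:psi}) by
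\begin{equation}\label{eq:psiinf}
k=2W\int_0^1\sqrt{\frac{b^2-u^2}{1-u^2}}\,du,\qquad
\psi(k)=2\pi W\int_1^b\sqrt{\frac{b^2-u^2}{u^2-1}}\,du,\qquad b\ge1.
\end{equation}
Setting $\theta=\alpha u$ and $\beta=\alpha b$ in (\ref{eq:psi}) and using dominated convergence shows that the profile for $N$ ports converges pointwise to that of the continuous antenna.

The $k$-th equivalent branch, for integer $0\le k<N$, has mean power
\[
\Omega_k=e^{-\psi(k)}.
\]
Exactly $M=\min\{N,\lfloor a\rfloor+1\}$ branches have unit power. With $P_n=\Omega_0\cdots\Omega_{n-1}$ and $P_0=1$, define
\[
F(x)=\prod_k\left(1-e^{-x/\Omega_k}\right),\qquad
G(x)=\prod_k\min\left\{1,\frac x{\Omega_k}\right\}=\min_{0\le n\le N}\frac{x^n}{P_n}.
\]
Thus $F$ is the outage probability of selection combining over independent Rayleigh branches with these powers, and $F\le G$. The number of {\em effective branches} at threshold $x$ is $n(x)=\#\{k:\Omega_k\ge x\}$.

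\section{Main Results}
\subsection{Determinants and Outage Probability}
We begin with the shape of the profile. Let
\[
\Psi(n)=\int_0^n\psi(k)\,dk,\qquad D_N(k)=-\int_0^k\ln\left(1-\frac{u^2}{N^2}\right)du,\qquad D_\infty=0.
\]

\begin{lemma}\label{lem:psi}
For $2\le N\le\infty$, the function $\psi$ is convex, and for finite $0\le k\le N$ and integer $0\le n<N$,
\begin{align}
-7k&\le\psi(k)-2k\ln^+(k/a)\le5k,\label{eq:crude}\\
\psi(k)&=2k\ln\frac{4k}{e\pi W}+D_N(k)+O(1+W),\label{eq:fine}\\
\sum_{k\ge n}\Omega_k&\le6M\Omega_n.\label{eq:tail}
\end{align}
Moreover, for finite $N$ and integer $1\le n\le N$,
\begin{equation}\label{eq:trap}
\ln P_n=-\Psi(n)+n\ln^+(n/a)+O(n).
\end{equation}
\end{lemma}
\begin{proof}See Appendix B.\end{proof}

Let $e_n(\mathbf A)$ be the sum of the $n\times n$ principal minors of $\mathbf A$, that is, the $n$-th elementary symmetric polynomial of its eigenvalues. The next theorem identifies $P_n$ with the mean correlation determinant of $n$ ports drawn independently and uniformly.

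\begin{theorem}\label{th:det}
For finite $N$, $\alpha<\pi$ and $1\le n\le N$, we have $n!\,e_n(\mathbf R_U/N)=e^{O(n)}P_n$.
\end{theorem}
\begin{proof}See Appendix C.\end{proof}

A large determinant forces a small outage probability. The converse also holds, at a cost that is independent of the number of ports.

\begin{theorem}\label{th:exp}
For all $2\le N\le\infty$, $W>0$ and $0<x\le1$,
\begin{equation}\label{eq:exp}
C^{-n(x)}G(x)\le p_N(x)\le C^{n(x)}G(x),\qquad G(x/C)\le p_N(x)\le G(Cx).
\end{equation}
In particular, with $y=\ln(1/x)>0$ and uniformly in $N$ and $W$,
\begin{equation}\label{eq:rel}
-\ln p_N(x)=\left(1+O(1/y)\right)\sum_{0\le k<N}\left(y-\psi(k)\right)^+.
\end{equation}
\end{theorem}
\begin{proof}See Appendices D and E.\end{proof}

We now state the main result, which covers every threshold.

\begin{theorem}\label{th:main}
There is a constant $C$, depending only on $\delta$, such that for all $2\le N\le\infty$, $W>0$ and $x>0$,
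\begin{equation}\label{eq:main}
F(x/C)\le p_N(x)\le F(Cx).
\end{equation}
The left inequality holds with an absolute constant for every probability measure $\nu$ on $[-1,1]$.
\end{theorem}
\begin{proof}See Appendix F.\end{proof}

Theorem \ref{th:main} places the selected channel gain, in stochastic order, between $1/C$ and $C$ times the gain of the equivalent selection combiner. The SNRs that the two systems require for any target outage therefore differ by at most $10\log_{10}C$ dB. Their ergodic capacities differ by at most $\log_2C$ bits.

Two special cases serve as checks. If the spacing is at least half a wavelength, all $N$ branches have unit power. If $N=2$ and $W$ is small, (\ref{eq:fine}) makes $\Omega_1$ of order $W^2$. This agrees with $p_2(x)\sim x^2/(1-J_0(2\pi W)^2)$ as $x\to0$.

\subsection{Physical Insights}
The first consequence replaces \cite[Theorem 8]{Wong} when the correlation is exact. The outage probability has a floor, whose exponent is proportional to $1+W$.

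\begin{corollary}\label{cor:floor}
For all $N$, $W$ and $x$, we have $Me^{-Cx}\le-\ln p_N(x)\le CM/x$, where $M$ is of order $\min\{N,1+W\}$.
\end{corollary}
\begin{proof}
Since $e^{-u}\le-\ln(1-e^{-u})\le1/u$, (\ref{eq:tail}) gives $Me^{-x}\le-\ln F(x)\le6M/x$. Apply (\ref{eq:main}).
\end{proof}

The floor concerns a fixed SNR. As the SNR grows, the continuous antenna keeps gaining branches.

\begin{corollary}\label{cor:deep}
Fix $W$, and let $\bar n>0$ solve $2\bar n\ln\frac{4\bar n}{e\pi W}=y$. As $x=e^{-y}\to0$,
\[
-\ln p_\infty(x)=\frac{(\bar n+1)y+\bar n^2}{2}+O_W(\bar n)\sim\frac{y^2}{4\ln y}.
\]
\end{corollary}
\begin{proof}
Put $\phi(k)=2k\ln\frac{4k}{e\pi W}$. By (\ref{eq:fine}), $n(x)=\bar n+O_W(1)$, and (\ref{eq:exp}) gives $-\ln p_\infty(x)=\sum_{0\le k\le\bar n}(y-\phi(k))+O_W(\bar n)$. By the trapezoidal rule, the sum is $\int_0^{\bar n}(y-\phi)+y/2+O_W(\ln\bar n)$. The integral equals $(\bar ny+\bar n^2)/2$, and $\bar n\sim y/(2\ln y)$.
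\end{proof}

Hence the diversity order of a continuous antenna is infinite for every $W>0$, and it does not stop at the value $2\lceil W\rceil+1$ proposed in \cite{EDoF}. That count does describe large apertures at moderate SNR. By the scaling of (\ref{eq:psiinf}), $n(x)\sim2W$ as $W\to\infty$ if and only if $y=o(W)$.

We next compare the FAS with $L$-antenna MRC under independent fading. The MRC outage probability $1-e^{-x}\sum_{k<L}x^k/k!$ lies between $e^{-x}x^L/L!$ and $x^L/L!$. At a fixed threshold its exponent is asymptotic to $L\ln L$. By Corollary \ref{cor:floor}, it is then necessary and sufficient for the FAS to have $\min\{N,W\}$ at least of order $L\ln L$. At high SNR, a small aperture is enough.

\begin{corollary}\label{cor:mrc}
Let $2\le L<N\le\infty$, $K=\min\{N,2L-1\}$ and $s=\frac{K-L}{K(K-1)}$. There is $x_L>0$ such that, for $x\le x_L$, the FAS outperforms $L$-antenna MRC if $W\ge C_Lx^s$, and does not if $W\le x^s/C$. In particular, for every $N\ge2L-1$, the critical size is of order $x^{1/(4L-2)}$.
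\end{corollary}
\begin{proof}
By (\ref{eq:crude}), $P_K\ge\min\{1,W\}^{K(K-1)}/C_L$. The bound $p_N(x)\le(Cx)^K/P_K$ then proves the first claim.

For the second, let $C_1$ be the constant in (\ref{eq:exp}) and suppose that $W\le x^s/(133C_1)$. Since $a\le4W$, (\ref{eq:crude}) gives $\Omega_k\le(133W)^{2k}$, so $P_n\le(x^s/C_1)^{n(n-1)}$. The ratio $\frac{n-L}{n(n-1)}$ increases for $2\le n\le2L-1$ and does not increase afterwards. Its maximum over $2\le n\le N$ is therefore $s$, and $(x/C_1)^n/P_n\ge x^L$ for $L\le n\le N$. For $n<L$, the same inequality holds when $x$ is small, because $P_n\le1$. Thus $p_N(x)\ge G(x/C_1)\ge x^L$, which exceeds the MRC outage.
\end{proof}

It remains to ask how many ports are needed to approach the continuous antenna. The answer depends on where they are placed.

\begin{theorem}\label{th:layout}
Let $p_N^*(x)$ be the infimum of the outage probability over all placements of at most $N$ ports in the aperture. Let $\Omega_k$ and $n(x)$ refer to the continuous antenna, and put $G^*(x)=\prod_{k<N}\min\{1,x/\Omega_k\}$. Then, for all finite $N\ge1$, $W>0$ and $x\le1$,
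\[
G^*(x/C)\le p_N^*(x)\le G^*(Cx).
\]
If $N\ge n(x)$, then also $p_N^*(x/C)\le p_\infty(x)$.
\end{theorem}
\begin{proof}See Appendix G.\end{proof}

\begin{theorem}\label{th:ports}
Fix $W$, and let $\Gamma_N$ be the average SNR at which $N$ evenly spaced ports reach outage $\varepsilon$. Let $\bar n$ be as in Corollary \ref{cor:deep}, with $x=\gamma_{\rm th}/\Gamma_\infty$. If $\varepsilon\to0$ and $N/\bar n\to\infty$, then
\begin{equation}\label{eq:ports}
\ln\frac{\Gamma_N}{\Gamma_\infty}=(1+o(1))\frac{\bar n^3}{12N^2}+O_W(1).
\end{equation}
For an arbitrary choice $N=N(\varepsilon)$, the ratio $\Gamma_N/\Gamma_\infty$ stays bounded as $\varepsilon\to0$ if and only if $\bar n^{3/2}/N$ does.
\end{theorem}
\begin{proof}See Appendix H.\end{proof}

\section{Conclusion}
Under exact spatial correlation, a fluid antenna performs like a selection combiner whose first $\min\{N,\lfloor a\rfloor+1\}$ branches have full power and whose remaining branches weaken according to (\ref{eq:psi}). The comparison holds within a constant SNR gap for all port counts, sizes and thresholds. It accounts for both the outage floor at a fixed SNR and the unbounded diversity at high SNR. The constant given by our proof is large and we have not optimized it, so the results are scaling laws and do not replace numerical link budgets such as those of \cite{Shen}. The best constant, and the coefficient of $\bar n$ in Corollary \ref{cor:deep}, are not determined here.

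\section{Appendices}
\subsection{Gaussian Inequalities}
Let $\mathbf X,\mathbf Y$ be centred, circularly symmetric Gaussian vectors in $\mathbb C^N$, and let $B,B'$ be closed symmetric convex sets. We use three facts.
\begin{itemize}
\item[(A1)] If ${\rm Cov}\,\mathbf X\preceq{\rm Cov}\,\mathbf Y$, then $\Prob(\mathbf X\in B)\ge\Prob(\mathbf Y\in B)$ (Anderson \cite{Anderson}).
\item[(A2)] $\Prob(\mathbf X\in B\cap B')\ge\Prob(\mathbf X\in B)\Prob(\mathbf X\in B')$ (Royen \cite{Royen}).
\item[(A3)] $\Prob(\mathbf X\in\sqrt v\,B)\ge v^N\Prob(\mathbf X\in B)$ for $0<v\le1$. This follows by a change of variables on the support of $\mathbf X$, where the density decreases along rays.
\end{itemize}
Suppose that ports are evenly spaced $\alpha'/(2\pi)$ apart, with $\alpha'\ge\pi$. The interval $[-\alpha',\alpha']$ covers the circle $\lfloor\alpha'/\pi\rfloor$ times. By (\ref{eq:spec}) and Parseval's identity, their correlation matrix is at least $\delta(\pi/\alpha')\lfloor\alpha'/\pi\rfloor\mathbf I\succeq(\delta/2)\mathbf I$. By (A2) and (A1), the outage probability $p$ of $m$ such ports satisfies
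\begin{equation}\label{eq:sparse}
(1-e^{-x})^m\le p\le(1-e^{-2x/\delta})^m.
\end{equation}
This proves (\ref{eq:exp}) and (\ref{eq:main}) when $\alpha\ge\pi$, in which case Lemma \ref{lem:psi} is immediate. In Appendices B, C, E and F, we therefore take $\alpha<\pi$, and $N$ is finite unless stated otherwise.

\subsection{Analysis of the Profile $\psi$}
Write $\sh_\theta,\ch_\theta,\tg_\theta$ for the sine, cosine and tangent of $\theta/2$. The substitution $\sh_\theta=\sh_\alpha\sin\varphi$ in (\ref{eq:psi}) gives
\[
\frac kN=\frac2\pi\int_0^{\pi/2}\sqrt{1-\frac{\ch_\beta^2}{1-\sh_\alpha^2\sin^2\varphi}}\,d\varphi.
\]
So $k$ increases with $\beta$, from $a$ at $\beta=\alpha$ to $N$ at $\beta=\pi$, and
\begin{equation}\label{eq:kbeta}
1-\ch_\beta^2/\ch_\alpha^2\le k^2/N^2\le\sh_\beta^2.
\end{equation}
Differentiate both integrals in (\ref{eq:psi}) with respect to $\beta$ and substitute $u=\tg_\theta$. Up to a common factor, both become integrals of $|(\tg_\beta^2-u^2)(\tg_\alpha^2-u^2)|^{-1/2}$, over $[0,\tg_\alpha]$ and $[\tg_\alpha,\tg_\beta]$ respectively. Hence
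\[
\psi'(k)=\pi\frac{\mathrm K(\sqrt{1-\kappa^2})}{\mathrm K(\kappa)},\qquad\kappa=\frac{\tg_\alpha}{\tg_\beta},\qquad a<k<N,
\]
where $\mathrm K$ is the complete elliptic integral of the first kind. This is positive and increasing in $k$, so $\psi$ is convex. The standard bounds for this ratio \cite[(19.9.5)]{DLMF} give
\begin{equation}\label{eq:nome}
2\ln(1/\kappa)\le\psi'(k)\le2\ln(4/\kappa),\qquad\psi'(k)=2\ln(4/\kappa)+O(\kappa^2).
\end{equation}
With $z=k/\sqrt{N^2-k^2}$, (\ref{eq:kbeta}) can be rearranged as
\begin{equation}\label{eq:kappa}
z^2/\tg_\alpha^2\le\kappa^{-2}\le1+z^2/\sh_\alpha^2.
\end{equation}
Since $\sh_\alpha\ge a/N$, we get $\kappa^{-2}\le2(k/a)^2/(1-k^2/N^2)$. We also have $1/\kappa\ge k/(2a)$. For $\alpha\le\pi/2$ this follows from $\tg_\alpha\le2a/N$, and otherwise from $k\le N<2a$. Therefore
\begin{equation}\label{eq:deriv}
|\psi'(k)-2\ln^+(k/a)|\le4-\ln(1-k^2/N^2),\qquad0<k<N.
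\end{equation}
Now $D_N(k)\le-\int_0^k\ln(1-u/k)\,du=k$, and $0\le\int_0^k(\ln^+(k/a)-\ln^+(u/a))\,du\le k$. Integrating (\ref{eq:deriv}) thus gives (\ref{eq:crude}). The same estimates give $\int_0^n|\psi'(u)-2\ln^+(n/a)|\,du\le7n$, so that
\[
\Psi(n)-\sum_{k<n}\psi(k)=\int_0^n(\lceil u\rceil-u)\psi'(u)\,du=n\ln^+(n/a)+O(n),
\]
which is (\ref{eq:trap}). For $k\ge4a$ we have $\psi'\ge\ln4$, hence $\Omega_{k+1}\le\Omega_k/4$. At most $4M$ indices lie below $4a$, and (\ref{eq:tail}) follows.

If $k\le a$ or $\alpha>\pi/2$, then $k=O(W)$ and every term in (\ref{eq:fine}) is $O(1+W)$. Otherwise $\alpha\le\pi a/k$, and (\ref{eq:kappa}) gives $\ln(1/\kappa)=\ln(2z/\alpha)+O(a^2/k^2)$. By (\ref{eq:nome}),
\[
\psi'(k)=2\ln\frac{8k}{\pi a}-\ln\left(1-\frac{k^2}{N^2}\right)+O\left(\frac{a^2}{k^2}\right).
\]
Integrating from $a$ and using $2k\ln\frac a{2W}=2k\ln\frac N{N-1}=O(1)$ proves (\ref{eq:fine}). Convexity and (\ref{eq:crude})--(\ref{eq:tail}) pass to the limit $N\to\infty$.

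\subsection{Derivation of the Determinant Estimate}
Let $\mathcal A=[-\alpha,\alpha]$, and let $\mathbf T=(a/N)\mathbf R_U$. This is the $N\times N$ Toeplitz matrix with symbol $1_{\mathcal A}$. Its eigenvalues lie in $[0,1]$ and sum to $a$, so $e_n(\mathbf T)\le a^n/n!$. If $n\le a$, Schur concavity of $e_n$ also gives $e_n(\mathbf T)\ge\binom{\lfloor a\rfloor}n\ge(a/2n)^n$. Since $P_n=1$ in this case, Theorem \ref{th:det} follows. For $n>a$, by (\ref{eq:trap}) it suffices to prove that
\begin{equation}\label{eq:en}
e_n(\mathbf T)=e^{-\Psi(n)+O(n)}.
\end{equation}

{\em 1) The equilibrium measure.} For $k\in[a,N]$ with parameter $\beta$, let
\[
h(z)=\left(\frac{1-2z\cos\beta+z^2}{1-2z\cos\alpha+z^2}\right)^{1/2},\qquad h(0)=1.
\]
This function belongs to the Hardy space $H^p$ of the disc for $p<2$. On the circle, $h^2=(\cos\theta-\cos\beta)/(\cos\theta-\cos\alpha)$. The function $h$ is positive on $\mathcal A$ and on the outer arc $\beta<\theta<2\pi-\beta$, and it equals $\pm\ii|h|$ for $\alpha<\pm\theta<\beta$. Let $\mu$ have density $\rho=\frac N{2\pi}{\rm Re}\,h(e^{\ii\theta})$. Then $\mu$ has mass $N$, $\mu(\mathcal A)=k$, and $\rho\le N/(2\pi)$ on the outer arc. Its Fourier coefficients $\mu_j$ are real, and $Nh(z)=N+2\sum_{j\ge1}\mu_jz^j$. Define
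\[
f(\theta)=f_0+2\sum_{j\ge1}\frac{\mu_j}j\cos j\theta,
\]
with $f_0$ chosen so that $f(\pi)=0$. Then $f$ is absolutely continuous and $f'=-N\,{\rm Im}\,h$. Hence $f\ge0$, $f=0$ on the outer arc, and $f=\psi(k)$ on $\mathcal A$.

Write $d(\theta,\theta')=|e^{\ii\theta}-e^{\ii\theta'}|$ and $\mathcal I(\mu)=-\iint\ln d\;d\mu\,d\mu=\sum_{j\ge1}\mu_j^2/j$. If $\mu'$ is the measure belonging to $k'$, then
\[
\mathcal I(\mu')-\mathcal I(\mu)\ge2\sum_{j\ge1}\frac{\mu_j(\mu_j'-\mu_j)}j=\int f\,d(\mu'-\mu)\ge\psi(k)(k'-k).
\]
This holds for all $k,k'$, and $\mathcal I=0$ at $k=a$. It follows that $\mathcal I(\mu)=\Psi(k)$. From now on, $k=n$.

{\em 2) Upper bound.} For a real continuous $f$ with Fourier coefficients $f_j$, the $N\times N$ Toeplitz determinant with symbol $e^f$ is at most $\exp(Nf_0+\sum_{j\ge1}j|f_j|^2)$. Indeed, after division by $e^{Nf_0}$ it is nondecreasing in $N$, and its limit is given by the strong Szeg\H o theorem \cite[Chs.~2 and 6]{Simon}. Here $\sum_{j\ge1}j|f_j|^2=\Psi(n)$ and $n\psi(n)=\int f\,d\mu=Nf_0+2\Psi(n)$. With $v=e^{\psi(n)}-1$, we have $1+v1_{\mathcal A}\le e^f$, and so
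\[
v^ne_n(\mathbf T)\le\det(\mathbf I+v\mathbf T)\le e^{n\psi(n)-\Psi(n)}.
\]
If $\psi(n)\ge1$, this gives $e_n(\mathbf T)\le2^ne^{-\Psi(n)}$. If $\psi(n)<1$, then $\Psi(n)\le n$ and $e_n(\mathbf T)\le a^n/n!\le e^n\le e^{2n-\Psi(n)}$.

{\em 3) Lower bound.} We need the following lemma.

\begin{lemma}\label{lem:transport}
Let $\lambda$ be a measure of integer mass $m\ge1$ on a proper arc $J$. Suppose that its density $r$ is continuous and positive inside $J$ and lies in $L^p$ for some $p>1$. For bounded $V$,
\[
\ln\int_{J^m}\prod_{j\ne l}d(\theta_j,\theta_l)\prod_je^{V(\theta_j)}\frac{d\theta_1\cdots d\theta_m}{m!(2\pi)^m}
\ge-\mathcal I(\lambda)+\int\left(V-\ln\frac{2\pi r}m\right)d\lambda-m\ln\chi
\]
holds with $\chi=1$. If $J=\mathcal A$, it also holds with $\chi=\alpha$.
\end{lemma}
\begin{proof}
Let $\Phi:(0,2\pi)\to J$ be the increasing map that carries $\frac m{2\pi}d\theta$ to $\lambda$, so that $\Phi'=m/(2\pi r\circ\Phi)$. Put $Q(\theta,\theta')=d(\Phi(\theta),\Phi(\theta'))/d(\theta,\theta')$. After this change of variables, the integral is the expectation of
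\[
\prod_je^{V(\Phi(\theta_j))}\Phi'(\theta_j)\prod_{j\ne l}Q(\theta_j,\theta_l)
\]
over the eigenangles of a Haar-distributed $m\times m$ unitary matrix. These have intensity $m/(2\pi)$ and two-point function $(m/2\pi)^2-S(\theta-\theta')^2$, where $S(u)=\frac{\sin(mu/2)}{2\pi\sin(u/2)}$ and $\iint S^2=m$. Since $\iint\ln d\;d\theta\,d\theta'=0$, Jensen's inequality gives the stated bound with $\iint S^2\ln Q$ in place of $m\ln\chi$. It remains to show that, for each $0<u\le\pi$, the mean over $\theta$ of $\ln Q(\theta,\theta+u)$ is at most $\ln\chi$.

Extend $\Phi$ by $\Phi(\theta+2\pi)=\Phi(\theta)+2\pi$. Then $\Phi(\theta+u)-\Phi(\theta)$ lies in $(0,2\pi)$ and has mean $u$. Concavity of $\ln\sin(\cdot/2)$ gives $\chi=1$. If $J=\mathcal A$, extend $\Phi$ periodically instead. Its variation over a period is $4\alpha$, so the mean of $|\Phi(\theta+u)-\Phi(\theta)|$ is at most $2\alpha u/\pi\le2\alpha\sin(u/2)$. Concavity of the logarithm gives $\chi=\alpha$.
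\end{proof}

Heine's formula expresses $\det(\mathbf I+v\mathbf T)$ as an $N$-fold integral. Its coefficient of $v^n$ is
\[
e_n(\mathbf T)=\int_{\mathcal A^n\times[0,2\pi]^{N-n}}\prod_{j\ne l}d(\theta_j,\theta_l)\frac{d\theta_1\cdots d\theta_N}{n!(N-n)!(2\pi)^N}.
\]
Split $\mu=\mu_{\rm in}+\mu_{\rm out}$ between $\mathcal A$ and the outer arc, and restrict the last $N-n$ variables to the outer arc. If $n<N$, apply Lemma \ref{lem:transport} to these variables, with $\lambda=\mu_{\rm out}$, $\chi=1$ and $V=2\sum_{j\le n}\ln d(\cdot,\theta_j)$. The density term costs at most $(N-n)\ln\frac N{N-n}\le n$. Then apply the lemma to the first $n$ variables, with $\lambda=\mu_{\rm in}$, $\chi=\alpha$ and $V=2\int\ln d(\cdot,\theta')\,d\mu_{\rm out}(\theta')$. The energy terms add up to $-\mathcal I(\mu)$, and we obtain
\begin{equation}\label{eq:low}
\ln e_n(\mathbf T)\ge-\Psi(n)-n-\int_{\mathcal A}\rho\ln\frac{2\pi\alpha\rho}n\,d\theta.
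\end{equation}
For $|\theta|<\alpha$,
\[
\cos\theta-\cos\alpha\ge\frac{(\alpha-|\theta|)\sin\alpha}\pi\ge\frac{2\ch_\alpha^2\,\alpha(\alpha-|\theta|)}{\pi^2},
\]
while (\ref{eq:kbeta}) gives $\cos\alpha-\cos\beta\le2\ch_\alpha^2n^2/N^2$. Using also $1\le n^2/a^2=\pi^2n^2/(N\alpha)^2$, we find
\[
\left(\frac{2\pi\rho}N\right)^2=1+\frac{\cos\alpha-\cos\beta}{\cos\theta-\cos\alpha}\le\frac{2\pi^2n^2}{N^2\alpha(\alpha-|\theta|)}.
\]
Thus $\alpha\rho/n\le(1-|\theta|/\alpha)^{-1/2}$, and the integral in (\ref{eq:low}) is at most $n\ln2\pi+n\int_0^1u^{-1/2}\ln(1/u)\,du\le6n$. This proves (\ref{eq:en}).

\subsection{Polynomials Sampled at the Ports}
Let $\mathcal P_m\subseteq\mathbb C^N$ consist of the vectors $(q(0),\dots,q(N-1))$ with $q$ a polynomial of degree less than $m$. Let $\boldsymbol\Pi$ be the orthogonal projection onto $\mathcal P_m$. Polynomials bounded on a uniform grid can be very large between its nodes \cite{Rakhmanov}, so we use a Bernstein inequality that involves only the nodes.

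\begin{lemma}\label{lem:bern}
For $q\in\mathcal P_m$ and $1\le l<N$, we have $|q(l)-q(l-1)|\le2m\|q\|_\infty/\sqrt{l(N-l)}$.
\end{lemma}
\begin{proof}
We use the spin matrices of dimension $N$. Let $\mathbf Z={\rm diag}(l-\frac{N-1}2)$, and let $\mathbf X$ be the symmetric matrix whose only nonzero entries are $X_{l-1,l}=X_{l,l-1}=\frac12\sqrt{l(N-l)}$. They satisfy $[\mathbf X,[\mathbf X,\mathbf Z]]=\mathbf Z$. Hence $\mathbf Z(\varphi)=e^{\ii\varphi\mathbf X}\mathbf Ze^{-\ii\varphi\mathbf X}$ solves $\mathbf Z''=-\mathbf Z$, and is linear in $\cos\varphi$ and $\sin\varphi$. Every entry of
\[
e^{\ii\varphi\mathbf X}\,{\rm diag}(q(l))\,e^{-\ii\varphi\mathbf X}=q\left(\mathbf Z(\varphi)+\tfrac{N-1}2\mathbf I\right)
\]
is therefore a trigonometric polynomial of degree less than $m$, bounded by $\|q\|_\infty$. By Bernstein's inequality, its derivative is at most $m\|q\|_\infty$ in modulus. At $\varphi=0$, the derivative of the $(l-1,l)$ entry is $\ii X_{l-1,l}(q(l)-q(l-1))$.
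\end{proof}

\begin{lemma}\label{lem:poly}
If $\boldsymbol\xi\sim\mathcal{CN}(\mathbf 0,\mathbf I_N)$, then $\Prob\left(\|\boldsymbol\Pi\boldsymbol\xi\|_\infty^2\le\frac m{4N}\right)\ge e^{-Cm}$ for all $m$ and $N$.
\end{lemma}
\begin{proof}
Put $m'=18m$, and divide $[0,N)$ into the intervals
\[
J_j=\left[N\sin^2\tfrac{\pi j}{2m'},\,N\sin^2\tfrac{\pi(j+1)}{2m'}\right),\qquad0\le j<m'.
\]
The integral of $(u(N-u))^{-1/2}$ over each of them is $\pi/m'$. For $1\le l<N$ and $l-1\le u\le l$, we have $u(N-u)\le2l(N-l)$. By Lemma \ref{lem:bern}, the values of $q\in\mathcal P_m$ at two integers of $J_j$ differ by at most $2\sqrt2\pi m\|q\|_\infty/m'\le\|q\|_\infty/2$.

Discard the intervals that contain no integer. In each remaining $J_j$, choose the integer $l_j$ with the smallest diagonal entry of $\boldsymbol\Pi$, and call that entry $v_j$. Then $\|q\|_\infty\le2\max_j|q(l_j)|$. By (A2) and $1-e^{-u}\ge(1+1/u)^{-1}$, minus the logarithm of the probability in question is at most
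\begin{equation}\label{eq:cost}
\sum_j\ln\left(1+\frac{16Nv_j}m\right)\le3\left(\frac{16N}m\right)^{1/3}\sum_jv_j^{1/3}.
\end{equation}
Let $N_j$ be the number of integers in $J_j$. Then $\sum_jN_jv_j\le\tr\boldsymbol\Pi\le m$, and
\[
N_j\ge\frac{|J_j|}2\ge\frac{N\min\{2j+1,\,2m'-2j-1\}}{2m'^2},
\]
so that $\sum_jN_j^{-1/2}\le Cm^{3/2}N^{-1/2}$. H\"older's inequality gives
\[
\sum_jv_j^{1/3}\le\Big(\sum_jN_jv_j\Big)^{1/3}\Big(\sum_jN_j^{-1/2}\Big)^{2/3}\le Cm^{4/3}N^{-1/3}.
\]
Hence (\ref{eq:cost}) is at most $Cm$.
\end{proof}

\subsection{Derivation of the Outage Exponent}
{\em 1) Upper bound.} There are at most $N^n/n!$ sets $\mathcal S$ of $n$ ports. Since $\mathbf R\succeq\delta\mathbf R_U$, Theorem \ref{th:det} shows that one of them satisfies
\begin{equation}\label{eq:subset}
\det\mathbf R_{\mathcal S}\ge n!\,e_n(\mathbf R/N)\ge C^{-n}P_n.
\end{equation}
The joint density of these $n$ channels is at most $1/(\pi^n\det\mathbf R_{\mathcal S})$, so $p_N(x)\le(Cx)^n/P_n$. Taking $n=n(x)$, or minimizing over $n$, gives the two upper bounds in (\ref{eq:exp}).

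{\em 2) Truncation.} For the lower bound, put $n=n(x)$, and note that $n\ge M>a$. By (A3), we may assume that $x\ge\Omega_{N-1}$, because $n(x)=N$ and $G(x)$ is proportional to $x^N$ for $x\le\Omega_{N-1}$. Then $\ln(1/x)\le\psi(n)$, and (\ref{eq:crude}) gives
\begin{equation}\label{eq:xlow}
\sqrt x\ge(a/n)^ne^{-5n/2}.
\end{equation}
Expand $g(t)=\sum_{k\ge0}(2\pi\ii t)^k\zeta_k/k!$, where $\E[\zeta_k\zeta_j^*]=\int\omega^{k+j}d\nu$ and so $\E|\zeta_k|^2\le1$. Let $m=8n$, and let $\mathbf q=\mathbf B\boldsymbol\zeta\in\mathcal P_m$ be the sum of the first $m$ terms, evaluated at the ports. On the aperture, the remainder is bounded by $r=\sum_{k\ge m}(\pi W)^k|\zeta_k|/k!$. Since $W<a/2$, Minkowski's inequality and (\ref{eq:xlow}) give
\begin{equation}\label{eq:rem}
(\E r^2)^{1/2}\le2\left(\frac{e\pi a}{16n}\right)^{8n}\le2e^{-5n}(a/n)^n\le\frac{\sqrt x}4.
\end{equation}
Thus $\Prob(r\le\sqrt x/2)\ge3/4$. By (A2), $p_N(x)\ge\frac34\Prob(\|\mathbf q\|_\infty^2\le x/4)$.

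{\em 3) Tilting.} The covariance of $\mathbf q$ is $\mathbf Q=\mathbf B\mathbf H\mathbf B^*$, where $\mathbf H$ is the $m\times m$ moment matrix of $\nu$. Let $\tau=m/(Nx)$. Weighting the law of $\mathbf q$ by $e^{-\tau\|\mathbf q\|_2^2}\le1$ gives a measure of mass $1/\det(\mathbf I+\tau\mathbf Q)$. After normalization, this measure is Gaussian with covariance $\mathbf Q(\mathbf I+\tau\mathbf Q)^{-1}\preceq\boldsymbol\Pi/\tau$. By (A1) and Lemma \ref{lem:poly},
\begin{equation}\label{eq:tilt}
p_N(x)\ge\frac{e^{-Cm}}{\det(\mathbf I+\tau\mathbf Q)}.
\end{equation}

{\em 4) Reduction to the flat spectrum.} Let $\mathbf H_U$ be the moment matrix of $U$, and put $\mathbf H'=\mathbf H+\mathbf H_U$. Then
\[
\det(\mathbf I+\tau\mathbf Q)\le\det\mathbf H'\,\det(\mathbf H'^{-1}+\tau\mathbf B^*\mathbf B)\le\frac{\det\mathbf H'}{\det\mathbf H_U}\det(\mathbf I+\tau\mathbf B\mathbf H_U\mathbf B^*).
\]
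A moment determinant is the product, over $k<m$, of the least squared norms of monic polynomials of degree $k$. For $\nu+U$, the Chebyshev polynomial shows that this least value is at most $8\cdot4^{-k}$. For $U$, it is the Legendre value $4^k/\big((2k+1)\binom{2k}k^2\big)\ge4^{-k}$. The ratio of determinants is therefore at most $8^m$.

The estimate (\ref{eq:rem}) also holds for $\nu=U$. It gives $\mathbf B\mathbf H_U\mathbf B^*\preceq2\mathbf R_U+2\mathbf Y$, where $\mathbf Y$ is the covariance of the remainder at the ports and $\tr\mathbf Y\le Nx/16$. Hence
\[
\det(\mathbf I+\tau\mathbf Q)\le8^me^{2\tau\tr\mathbf Y}\det(\mathbf I+2\tau\mathbf R_U)\le(8e)^m\sum_{k=0}^N\left(\frac{2m}x\right)^ke_k(\mathbf R_U/N).
\]
By Theorem \ref{th:det}, the last sum is at most $\sum_k\frac{(Cm)^k}{k!}\frac{P_k}{x^k}\le e^{Cm}/G(x)$. With (\ref{eq:tilt}), this proves $p_N(x)\ge C^{-n}G(x)$. The right side is at least $G(x/C)$, since $n$ factors of $G$ are divided by $C$ when $x$ is. Steps 2--4 did not use $\delta$.

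{\em 5) The continuous antenna.} As $N\to\infty$, the maximum over the ports converges almost surely to the maximum over the aperture, and never exceeds it. Hence $p_N(x)\to p_\infty(x)$. The powers $\Omega_k$ converge, and by (\ref{eq:crude}) they are at most $e^{-k}$ for $k\ge4e^4W$. So $F$ and $G$ converge as well, and $n(x)$ is eventually at most its value for $N=\infty$. Thus (\ref{eq:exp}) holds for $N=\infty$.

Finally, the sum in (\ref{eq:rel}) is $-\ln G(x)$. Since $\psi$ is convex, $\psi(0)=0$ and $\psi(n(x)-1)\le y$, this sum is at least $n(x)y/2$. Hence (\ref{eq:rel}) follows from (\ref{eq:exp}).

\subsection{Extension to All Thresholds}
By the limiting argument just given, it suffices to treat finite $N$.

{\em 1) Lower bound.} For $x\le1$, we have $p_N(x)\ge G(x/C)\ge F(x/C)$. On an interval of unit length, the Taylor expansion bounds $|g|$ by $\sum_k\pi^k|\zeta_k|/k!$. By Jensen's inequality, $\E\exp(\max|g|^2/C_0)\le2$ with $C_0=2e^{2\pi}$. Cover the aperture by $\lceil W\rceil\le M$ such intervals and apply (A2). For $x\ge x_1=2C_0\ln2$, we get
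\[
p_N(x)\ge(1-2e^{-x/C_0})^M\ge(1-e^{-x/(2C_0)})^M\ge F(x/(2C_0)).
\]
For $1\le x\le x_1$, we have $p_N(x)\ge p_N(1)\ge F(x/(Cx_1))$.

{\em 2) Upper bound at small thresholds.} We claim that $G(v)\le F(30v)$ for $v\le1/2$. Put $u_k=v/\Omega_k$. At least $M$ indices have $u_k\le1/2$, and for these $1-e^{-30u_k}\ge\frac32u_k$. For the other indices, (\ref{eq:tail}) gives $\sum1/u_k\le12M$. Since $1-e^{-u}\ge e^{-1/u}$, their contribution to $F(30v)$ is at least $e^{-2M/5}\ge(2/3)^M$. This proves the claim. If $C_1$ is the constant in (\ref{eq:exp}), it follows that $p_N(x)\le F(30C_1x)$ for $x\le x_0=1/(2C_1)$.

{\em 3) Upper bound at large thresholds.} Keep every $\lceil\pi/\alpha\rceil$-th port. At least $\max\{1,a/2\}\ge M/3$ ports remain, and (\ref{eq:sparse}) gives $p_N(x)\le\exp(-\frac M3e^{-2x/\delta})$. For $v\ge1$ and $\Omega\le1$, we have $-\ln(1-e^{-v/\Omega})\le2e^{-v/\Omega}\le2\Omega e^{-v}$. By (\ref{eq:tail}), $F(v)\ge\exp(-12Me^{-v})$. Taking $C=2/\delta+(\ln36)/x_0$ gives $p_N(x)\le F(Cx)$ for all $x\ge x_0$.

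\subsection{The Best Port Layout}
Here $\Omega_k$, $P_n$, $M$ and $G$ refer to the continuous antenna. Apply (\ref{eq:subset}) to ever finer uniform grids. This gives $p_N^*(x)\le(Cx)^n/P_n$ for every $n\le N$, and hence $p_N^*(x)\le G^*(Cx)$. If $n=n(x)\le N$, it also gives $p_N^*(x/C')\le(C/C')^nG(x)$. By (\ref{eq:exp}), this is at most $p_\infty(x)$ for a large enough constant $C'$.

For the lower bound, take any layout, with outage probability $p$. If $N\le M$, then (A2) gives $p(x)\ge(1-e^{-x})^N\ge G^*(x/2)$. Suppose that $N>M$, so that $\Omega_N<\Omega_{N-1}$. For $\Omega_{N-1}\le x\le1$, we have $n(x)\le N$ and $G(x)=G^*(x)$. Therefore
\[
p(x)\ge p_\infty(x)\ge C^{-n(x)}G^*(x)\ge G^*(x/C).
\]
For $x<\Omega_{N-1}$, (A3) gives $p(x)\ge C^{-N}G^*(x)=G^*(x/C)$.

\subsection{The Penalty of Evenly Spaced Ports}
Let $\phi(k)=2k\ln\frac{4k}{e\pi W}$ and $\Lambda_N(y)=\sum_{0\le k<N}(y-\phi(k)-D_N(k))^+$. By (\ref{eq:fine}) and (\ref{eq:exp}), for $y\ge0$,
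\[
\Lambda_N(y-C_W)\le-\ln p_N(e^{-y})\le\Lambda_N(y+C_W).
\]
Hence $\ln(\Gamma_N/\gamma_{\rm th})=y_N+O_W(1)$, where $\Lambda_N(y_N)=\ln(1/\varepsilon)$. Since $\Lambda_N$ increases with $N$, $y_N$ decreases with $N$. We may define $\bar n$ by $\phi(\bar n)=y_\infty$, as this changes it by $o(1)$.

Suppose that $N/\bar n\to\infty$. Let $\bar D$ be the average of $D_N(k)$ over the integers $0\le k\le\bar n$, and let $D^*=D_N(\bar n)$. Then
\[
\bar D\sim\frac{\bar n^3}{12N^2},\qquad D^*\sim\frac{\bar n^3}{3N^2}=o(\bar n).
\]
Put $\Delta=y_N-y_\infty\ge0$. Keeping only the terms with $k\le\bar n$ and dropping their positive parts shows that $\Lambda_N(y_\infty+\bar D)\ge\Lambda_\infty(y_\infty)$. Thus $\Delta\le\bar D\le D^*$, and the terms of $\Lambda_N(y_N)$ with $k>\bar n$ vanish.

For $k\le\bar n$ and $\bar n$ large, convexity of $\phi$ gives $y_\infty-\phi(k)\ge\bar n-k$. Dropping the positive parts in $\Lambda_N(y_N)$ therefore changes at most $D^*+1=o(\bar n)$ terms, each by at most $D^*$. The equation $\Lambda_N(y_N)=\Lambda_\infty(y_\infty)$ becomes
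\[
(\lfloor\bar n\rfloor+1)(\Delta-\bar D)=o(\bar nD^*),
\]
which proves (\ref{eq:ports}). In particular, the penalty is bounded when $\bar n^{3/2}/N$ is. If instead $\bar n^{3/2}/N\to\infty$ along a subsequence, apply the same calculation to $N'=\max\{N,\lceil\bar n^{5/4}\rceil\}$. It gives $y_N-y_\infty\ge y_{N'}-y_\infty\to\infty$.

\end{document}
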